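\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{prob}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tmax}{T_{\max}}
\newcommand{\tave}{T_{\mathrm{ave}}}
\newcommand{\bp}{\bar p}

\title[Rate and Random Access Efficiency for DNA Storage]{The Trade-off Between Rate and\\ Random Access Efficiency for DNA Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the redundancy of a linear code limits its performance in the \emph{random access coverage depth problem}. Here $k$ information strands are encoded into $n=k+r$ strands, which are read uniformly at random until a requested information strand can be decoded. Gruica, Bar-Lev, Ravagnani, and Yaakobi proved that the expected recovery time, averaged over the $n$ encoded strands, is always $k$. We ask how far the information strands can fall below this value.

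We prove an explicit lower bound for every generator matrix, of any length and over any finite field. It gives $0.895k$ at rate $1/2$ and $15k/16$ at rate $2/3$. Together with a construction, it shows that for large $k$ the best relative improvement over uncoded storage at rate $R$ has order exactly $(1-R)^2$. For the average over the information strands we reduce the high-rate problem to the low-rate one: the largest total saving achievable with $r=o(k)$ redundant strands equals, up to $o(r^2)$, the largest total saving achievable with $r$ information strands and unlimited redundancy. In particular, for binary codes with $1\ll r\ll k$ the optimal average is $k-cr^2/k$ with $0.213\le c\le 0.215$.
\end{abstract}

\maketitle

\section{Introduction}

A DNA storage system keeps its data in an unordered pool of short strands, each present in many copies. A sequencer samples from this pool at random, so a user who wants one particular strand usually has to read many others first. Coding can reduce the number of reads, but every redundant strand must be synthesized, and synthesis is expensive. It is therefore important to know how much reading can be saved with a given amount of redundancy.

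The model we use was introduced by Bar-Lev, Sabary, Gabrys, and Yaakobi~\cite{cover}. Without coding, retrieving one of $k$ strands takes $k$ reads in expectation, and they showed that some codes do better. Our starting point is the main theorem of Gruica, Bar-Lev, Ravagnani, and Yaakobi~\cite{comb}: in every linear code of dimension $k$, the recovery expectations of the encoded strands have average exactly $k$. A systematic code can thus beat $k$ only by being unbalanced in favor of its information strands. The theorem does not say how large this imbalance can be.

Most later work allows the length to be arbitrarily large. Small dimensions were treated in~\cite{geometry,first,wang}, and the asymptotic upper bound $(\pi^2/12)k$ was obtained in~\cite{first}. Hofmeister, Bitar, and Yaakobi~\cite{hby} reached approximately $0.7869k$ with fountain codes, and proved the asymptotic lower bound $\pi k/4$ for fully symmetric binary matrices under peeling decoding. Bar-Lev, Elishco, and Gabrys~\cite{beg} extended this bound to optimal decoding of symmetric ensembles with bounded column weights. Less is known when the rate is prescribed. There are lower bounds in~\cite{cover,wang}, and a construction of rate $1/2$ from~\cite{cover} achieves approximately $0.9456k$, as was proved in~\cite{geometry}. To our knowledge, even the order of the optimal improvement as the rate approaches one was not known.

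In this paper we study the problem at a prescribed length. Section~\ref{sec:def} states the problem, and Section~\ref{sec:formulas} collects the formulas we need. In Section~\ref{sec:lower} we prove a lower bound for all generator matrices (Theorem~\ref{thm:lower}). It rests on a sharp inequality for the rank of a random set of columns. In Section~\ref{sec:high} we show that, for the average expectation, optimal codes of high rate perform like the duals of optimal codes of low rate (Theorem~\ref{thm:high}). In Section~\ref{sec:constr} we construct codes of every rate whose maximum expectation is below $k$ by the correct order of magnitude (Theorem~\ref{thm:constr}). Section~\ref{sec:concl} describes what remains open, and two technical proofs are given in the appendix.

\section{Problem Statement}\label{sec:def}

We let $q$ be a prime power and $[n]=\{1,\dots,n\}$, and we write $x_+=\max\{x,0\}$. Throughout, $G\in\F_q^{k\times n}$ is a matrix of rank $k\ge1$ with columns $g_1,\dots,g_n$. Its \textbf{redundancy} is $r=n-k$ and its \textbf{rate} is $R=k/n$. Unless we say so, $G$ is not assumed to be systematic.

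Columns of $G$ are drawn independently and uniformly, with replacement. For $i\in[k]$, let $\tau_i(G)$ be the number of draws until the standard basis vector $e_i$ lies in the span of the drawn columns. For $j\in[n]$, define $\widetilde\tau_j(G)$ in the same way with $g_j$ in place of $e_i$. We put
\[
\tmax(G)=\max_{i\in[k]}\E[\tau_i(G)],\qquad \tave(G)=\frac1k\sum_{i=1}^k\E[\tau_i(G)].
\]

\begin{prob}[\textbf{Random access at a given length}]
Determine the minima $T_q(n,k)$ and $T_q^{\mathrm{ave}}(n,k)$ of $\tmax(G)$ and $\tave(G)$, respectively, over all rank-$k$ matrices $G\in\F_q^{k\times n}$.
\end{prob}

Clearly $T_q(n,k)\ge T_q^{\mathrm{ave}}(n,k)$. It will be convenient to measure a matrix by the total number of reads it saves.

\begin{notation}
The \textbf{saving} of $G$ is
\[
D(G)=k^2-\sum_{i=1}^k\E[\tau_i(G)]=k\bigl(k-\tave(G)\bigr).
\]
We let $D_q(n,k)$ be the largest saving of a rank-$k$ matrix in $\F_q^{k\times n}$, and $D_q(k)=\sup_n D_q(n,k)$. The identity matrix shows that $0\le D_q(k)\le k^2$.
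\end{notation}

\begin{example}\label{ex:small}
The binary matrix with columns $e_1,e_2,e_1,e_2,e_1+e_2$ has $\E[\tau_1]=\E[\tau_2]=23/12$; see~\cite{comb}. Its saving is $1/6$.
\end{example}

The result of~\cite[Theorem~1]{comb} mentioned in the introduction is
\begin{equation}\label{eq:average}
\sum_{j=1}^n\E[\widetilde\tau_j(G)]=kn .
\end{equation}
The lower bounds of~\cite{cover} are $(k+1)/2$ and $n-\frac{nr}{k}(H_n-H_r)$, where $H_m$ is the $m$-th harmonic number. At a fixed rate, the second one is asymptotic to
\begin{equation}\label{eq:old}
k\Bigl(\frac1R+\frac{1-R}{R^2}\ln(1-R)\Bigr),
\end{equation}
which leaves room for a relative improvement of order $(1-R)\ln\frac1{1-R}$ as $R\to1$. Wang and Yaakobi~\cite{wang} gave a stronger bound, which shows that the simple parity code is optimal for $n=k+1$.

\section{Integral Formulas for Expectation}\label{sec:formulas}

We begin by replacing sampling with replacement by independent sampling of the columns.

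\begin{notation}
For $S\subseteq[n]$ let $V(S)=\langle g_j:j\in S\rangle$. For $p\in[0,1]$ let $\bp=1-p$, and let $S_p$ contain each element of $[n]$ independently with probability $p$. Define
\[
u_i(p)=\Pr[e_i\notin V(S_p)],\qquad h_j(p)=\Pr[g_j\notin V(S_p\setminus\{j\})],\qquad F(p)=\E[\dim V(S_p)].
\]
These are polynomials in $p$, and $u_i$ and $h_j$ are non-increasing. If $r\ge1$, we write $h_j^\perp$ for the function $h_j$ of a generator matrix of the dual code.
\end{notation}

\begin{lemma}\label{lem:formulas}
For all $i\in[k]$ and $j\in[n]$ the following hold.
\begin{itemize}
\item[(i)] $\E[\tau_i(G)]=n\int_0^1 \frac{u_i(p)}{\bp}\,dp$ and $\E[\widetilde\tau_j(G)]=n\int_0^1h_j(p)\,dp$.
\item[(ii)] $F'(p)=\sum_{j=1}^n h_j(p)$.
\item[(iii)] $h_j^\perp(\bp)=1-h_j(p)$.
\end{itemize}
\end{lemma}

\begin{proof}
Perform the draws at the points of a Poisson process of rate one. By Wald's identity, the expected time at which a vector is recovered equals the expected number of draws. The columns drawn by time $s$ are distributed as $S_p$ with $p=1-e^{-s/n}$, and $ds=n\,dp/\bp$. Since $\Pr[g_j\notin V(S_p)]=\bp\,h_j(p)$, this gives (i).

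The derivative of the expected rank with respect to the probability of column $j$ is $h_j$, which gives (ii). For (iii), partition $[n]\setminus\{j\}$ into $S$ and $S'$. By matroid duality, column $j$ of $G$ is spanned by the columns in $S$ if and only if column $j$ of the dual matrix is not spanned by the columns in $S'$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:formulas} is not new. Parts (i) and (ii) give~\eqref{eq:average}, and identify it with the area theorem for the erasure channel~\cite{area}. Parts (i) and (iii) give
\begin{equation}\label{eq:dual}
\E[\widetilde\tau_j(G)]+\E[\widetilde\tau_j(G^\perp)]=n
\end{equation}
for any generator matrix $G^\perp$ of the dual code. Bar-Lev, L\'opez, Matthews, and Salizzoni~\cite{matroid} used this identity to settle the duality conjecture of~\cite{comb}.
\end{remark}

\section{A Lower Bound for Every Rate}\label{sec:lower}

This section contains our first main result. For $\lambda>0$ define
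\[
\Phi(\lambda)=1-\sum_{j\ge1}\frac{(1-j\lambda)_+^{\,j+1}}{j(j+1)},
\]
where only finitely many terms are non-zero.

\begin{theorem}\label{thm:lower}
For every rank-$k$ matrix $G\in\F_q^{k\times n}$ and all $\lambda_1,\dots,\lambda_k>0$ we have
\[
\sum_{i=1}^k\frac1{\lambda_i}\Bigl(\Phi(\lambda_i)-\frac{\E[\tau_i(G)]}{n}\Bigr)\le n-k .
\]
In particular, $T_q(n,k)\ge T_q^{\mathrm{ave}}(n,k)\ge k\,L(k/n)$, where
\[
L(R)=\sup_{\lambda>0}\ \frac1R\Bigl(\Phi(\lambda)-\lambda\,\frac{1-R}{R}\Bigr).
\]
\end{theorem}

The proof compares $G$ with a code that stores $\ell_i$ copies of the $i$-th information strand. The comparison is made in the following lemma.

\begin{lemma}\label{lem:key}
For all $p\in(0,1)$ and all integers $\ell_1,\dots,\ell_k\ge0$ we have
\begin{equation}\label{eq:key}
F(p)-pF'(p)\ \ge\ \sum_{i=1}^k\Bigl(1-\bp^{\,\ell_i}-\ell_i\,\frac{p}{\bp}\,u_i(p)\Bigr).
\end{equation}
\end{lemma}

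\begin{example}
If $G$ consists of $\ell_i\ge1$ copies of $e_i$ for each $i$, then $u_i(p)=\bp^{\,\ell_i}$ and $F(p)=\sum_i(1-\bp^{\,\ell_i})$. Hence~\eqref{eq:key} is an equality for every $p$.
\end{example}

The second derivative used below was computed by Dughmi, Roughgarden, and Yan~\cite{dry}, who showed that the expected rank of a matroid is concave under Poisson sampling. The resulting tangent inequality at a scaled basis appears in~\cite[Lemma~13]{eh}, and adding random unit vectors to bound $u_i$ is a step in~\cite{beg}. Concavity alone gives $f''\le0$ in the proof below. We use the integrality of the column multiplicities to obtain $f''\le f'$, and this is what makes the bound sensitive to the rate.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $(v_a)$ be the list $g_1,\dots,g_n,e_1,\dots,e_k$. Select each $v_a$ independently with probability $1-e^{-x_a}$, and let $U$ be the span of the selected vectors. For any function $\varphi$ on subspaces,
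\begin{equation}\label{eq:deriv}
\frac{\partial}{\partial x_a}\E[\varphi(U)]=\E\bigl[\varphi(U+\langle v_a\rangle)-\varphi(U)\bigr].
\end{equation}
Indeed, both sides equal $e^{-x_a}$ times the difference between the conditional expectations of $\varphi(U)$ given that $v_a$ is, or is not, selected.

Let $t=-\ln\bp$. For $b\in[0,t]$, take $x_a=t-b$ for the columns of $G$ and $x_a=\ell_ib$ for $e_i$, and put $f(b)=\E[\dim U]$. Then $dx_a/db=-w_a$, where the weight $w_a$ is $1$ for a column of $G$ and $-\ell_i$ for $e_i$. Applying~\eqref{eq:deriv} twice gives
\[
f'(b)=-\sum_aw_a\Pr[v_a\notin U],\qquad
f''(b)=-\sum_{a,a'}w_aw_{a'}\Pr\bigl[v_a\notin U,\ v_a\in U+\langle v_{a'}\rangle\bigr].
\]
The last event says that $v_a$ and $v_{a'}$ span the same one-dimensional subspace of $\F_q^k/U$. For each such subspace $K$, let $w(K)$ be the sum of the weights of the vectors $v_a$ that span $K$. Then
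\[
f'(b)=-\E\Bigl[\sum_Kw(K)\Bigr],\qquad f''(b)=-\E\Bigl[\sum_Kw(K)^2\Bigr].
\]
Each $w(K)$ is an integer, so $w(K)^2\ge w(K)$ and therefore $f''\le f'$. It follows that $f'(b)\le e^bf'(0)$, and so
\[
f(t)-f(0)\le(e^t-1)f'(0)=\frac p{\bp}\,f'(0).
\]
Finally, $f(0)=F(p)$ and $f(t)=\sum_i(1-\bp^{\,\ell_i})$, while Lemma~\ref{lem:formulas}(ii) gives $f'(0)=\sum_i\ell_iu_i(p)-\bp F'(p)$. Substituting these values yields~\eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $p\in(0,1)$. For $y\ge0$, let $\ell$ be the random integer in $\{\lfloor y\rfloor,\lfloor y\rfloor+1\}$ with mean $y$. Then $\Pr[\ell>j]=(y-j)_+-(y-j-1)_+$ for $j\ge0$, and summation by parts gives
\[
\E[1-\bp^{\,\ell}]=\sum_{j\ge0}p\,\bp^{\,j}\Pr[\ell>j]=py-p^2\sum_{j\ge1}\bp^{\,j-1}(y-j)_+ .
\]
We average~\eqref{eq:key} over such integers $\ell_i$ with means $p/\lambda_i$ and divide by $p^2$, obtaining
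\[
\frac{F(p)-pF'(p)}{p^2}\ \ge\ \sum_{i=1}^k\frac1{\lambda_i}\Bigl(1-\sum_{j\ge1}\bp^{\,j-1}(p-j\lambda_i)_+-\frac{u_i(p)}{\bp}\Bigr).
\]
Now integrate over $(0,1)$. The left side is the derivative of $-F(p)/p$, so its integral is $F'(0)-k\le n-k$. On the right side we use Lemma~\ref{lem:formulas}(i) and
\[
\int_0^1\bp^{\,j-1}(p-j\lambda)_+\,dp=\frac{(1-j\lambda)_+^{\,j+1}}{j(j+1)}.
\]
This proves the first statement. The second follows by taking all $\lambda_i$ equal.
\end{proof}

The next corollary makes the bound explicit. Its second part shows that the constant of~\cite{hby,beg} is a lower bound for $L$ at all rates.

\begin{corollary}\label{cor:explicit}
Let $G\in\F_q^{k\times n}$ have rank $k$.
\begin{itemize}
\item[(i)] If $r\le k/2$, then $\displaystyle\tave(G)\ge k-\frac{r^2}{2k}\Bigl(1-\frac rk\Bigr)$.
\item[(ii)] We have $L(R)\ge\pi/4$ for all $R\in(0,1]$. Hence $D_q(k)\le(1-\pi/4)k^2$.
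\end{itemize}
\end{corollary}

\begin{proof}
For (i), let $\delta=r/k$ and $\lambda=1-\delta\ge1/2$. Then $\Phi(\lambda)=1-\delta^2/2$, and so
\[
L(R)\ge(1+\delta)(1-\delta+\delta^2/2)=1-\delta^2(1-\delta)/2 .
\]

For (ii) it suffices to prove $\Phi(\lambda)+\lambda\ge\sqrt{\pi\lambda}$ and then take $\lambda=\pi R^2/4$. Define
\[
\theta=\int_0^1\bp^{\,\lceil p/\lambda\rceil-1}dp=1-\sum_{j\ge1:\,j\lambda<1}\int_{j\lambda}^1p\,\bp^{\,j-1}dp,\qquad
\nu=\sum_{j\ge0:\,j\lambda<1}(1-j\lambda)^j .
\]
Evaluating the integrals gives $\Phi(\lambda)+\lambda=\theta+\lambda\nu$. Put $\ell(t)=\lceil(1-e^{-t})/\lambda\rceil$ and $\Lambda=t\,\ell(t)$. Then $\theta=\int_0^\infty e^{-\Lambda}dt$, and
\[
\int_0^\infty\frac{1-(1+\Lambda)e^{-\Lambda}}{t^2}\,dt=\int_0^\infty\!\!\int_0^{\ell(t)}ye^{-yt}\,dy\,dt
=\sum_{j\ge0:\,j\lambda<1}\int_j^{j+1}(1-j\lambda)^y\,dy\le\nu .
\]
By convexity of the exponential function, $e^{-t^2/\lambda}\ge e^{-\Lambda}(1+\Lambda-t^2/\lambda)$. Therefore
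\[
\theta+\lambda\nu\ge\lambda\int_0^\infty\frac{1-e^{-t^2/\lambda}}{t^2}\,dt=\sqrt{\pi\lambda}.\qedhere
\]
\end{proof}

Table~\ref{tab} lists some values. At rate $1/2$, for instance, no linear code goes below $0.895k$, while the construction of~\cite{cover,geometry} achieves approximately $0.9456k$.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\toprule
Rate $R$ & $1/4$ & $1/2$ & $2/3$ & $4/5$\\
\midrule
Bound~\eqref{eq:old}, from~\cite{cover} & $0.548$ & $0.614$ & $0.676$ & $0.747$\\
Theorem~\ref{thm:lower} & $0.837$ & $0.895$ & $0.9375$ & $0.976$\\
Value of $\lambda$ used & $1/18$ & $1/4$ & $1/2$ & $3/4$\\
\bottomrule
\end{tabular}
\medskip
\caption{Lower bounds on $T_q(n,k)/k$. The values from Theorem~\ref{thm:lower} hold for all $q$ and $k$.}\label{tab}
\end{table}

\section{Codes of High Rate}\label{sec:high}

Corollary~\ref{cor:explicit}(i) shows that $r\le k/2$ redundant strands save at most $r^2/2$ reads in total. In this section we find the optimal saving for $r=o(k)$, up to a term of lower order.

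\begin{theorem}\label{thm:high}
There is an absolute constant $C$ such that, for every $q$, all $1\le r\le k$ and $n=k+r$,
\[
D_q(r)-\frac{r^3}{k}\ \le\ D_q(n,k)\ \le\ D_q(r)+C\,r^2\Bigl(\frac rn\Bigr)^{1/4}.
\]
Moreover, some systematic matrix has saving at least $D_q(r)-r^3/k$.
\end{theorem}

The upper bound holds for all generator matrices. Thus at high rate, non-systematic matrices cannot improve the leading term of the saving. The comparison between systematic and non-systematic matrices was raised as a question in~\cite{comb}.

Before proving the theorem we record a numerical consequence. The constructions of~\cite{beg} give $D_q(r)\ge0.206\,r^2$ for every fixed $q$ and all large $r$. The numerically optimized distributions of~\cite{hby} give $D_2(r)\ge0.213\,r^2$ for all large $r$. Since $1-\pi/4<0.2147$, Theorem~\ref{thm:high} and Corollary~\ref{cor:explicit}(ii) yield the following.

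\begin{corollary}\label{cor:numbers}
Fix $q$, and let $r\to\infty$ and $r/k\to0$. Then $T_q^{\mathrm{ave}}(k+r,k)=k-c\,r^2/k$, where
\[
0.206-o(1)\le c\le1-\pi/4+o(1).
\]
For $q=2$, the number $0.206$ can be replaced by $0.213$.
\end{corollary}

\subsection{Systematic matrices}
For systematic matrices the link between high and low rate is exact.

\begin{proposition}\label{prop:dual}
Let $r\ge1$, $G=(I_k\mid P)$ and $G^\perp=(I_r\mid -P^{\mathsf T})$. Then $D(G)=D(G^\perp)$. In particular, $D(G)\le r^2\bigl(1-L(r/n)\bigr)\le(1-\pi/4)r^2$.
\end{proposition}

\begin{proof}
Up to the order of its columns, $G^\perp$ generates the dual code, and its unit columns sit at the last $r$ positions of $G$. By~\eqref{eq:average} and~\eqref{eq:dual},
\[
\sum_{i=1}^k\E[\tau_i(G)]=kn-\sum_{j=k+1}^n\E[\widetilde\tau_j(G)]=kn-rn+\sum_{j=1}^r\E[\tau_j(G^\perp)].
\]
Since $kn-rn=k^2-r^2$, the savings agree. The inequalities follow from Theorem~\ref{thm:lower} and Corollary~\ref{cor:explicit}(ii) applied to $G^\perp$.
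\end{proof}

\begin{example}
The dual of the matrix in Example~\ref{ex:small} has columns $e_1,e_2,e_3,e_1+e_3,e_2+e_3$. Its three expectations are $37/12$, $37/12$ and $8/3$, so its saving is again $1/6$. Its maximum expectation exceeds $3$, which shows that duality does not preserve an improvement in $\tmax$.
\end{example}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:high}]
Let $H$ be a matrix of rank $r$ with $r$ rows and $D(H)\ge0$. Form $G^\perp=(I_r\mid Q)$, where the $k$ columns of $Q$ are drawn independently and uniformly from those of $H$. For $j\in[r]$, we bound $h_j^\perp$ by using only the columns of $Q$. Averaging over $Q$, Lemma~\ref{lem:formulas}(i) gives
\[
\E[\tau_j(G^\perp)]\le n\sum_{s=0}^k\Pr[\tau_j(H)>s]\int_0^1\binom ksp^s\bp^{\,k-s}dp\le\frac n{k+1}\,\E[\tau_j(H)].
\]
Hence some $Q$ satisfies $r^2-D(G^\perp)\le\frac n{k+1}(r^2-D(H))\le r^2-D(H)+r^3/k$. We apply Proposition~\ref{prop:dual} and take the supremum over $H$.
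\end{proof}

\subsection{Arbitrary matrices}
If $G$ is not systematic, its information strands need not be columns, and~\eqref{eq:dual} says nothing about them. We show that any matrix with non-negative saving behaves almost like a systematic one. Define
\[
N(p)=np-F(p),\qquad X(p)=\sum_{i=1}^k\frac{u_i(p)}{\bp}-F'(p)+r .
\]
The function $N$ is the expected value of $|S_p|-\dim V(S_p)$. Lemma~\ref{lem:key} with all $\ell_i=1$, and Lemma~\ref{lem:formulas}(i), give
\begin{equation}\label{eq:X}
X(p)\ge\frac{N(p)}p\ge0,\qquad n\int_0^1X(p)\,dp=r^2-D(G).
\end{equation}
For a systematic matrix with redundant positions $B$, one has $X(p)=\sum_{j\in B}h_j^\perp(\bp)$. The next lemma is an approximate version of this identity, and it is proved in Appendix~\ref{app:stab}. In the rest of this section, all constants in $O(\cdot)$ are absolute.

\begin{lemma}\label{lem:stab}
Suppose that $r\ge1$ and $D(G)\ge0$. Then the dual code has an information set $B$ such that
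\[
X(p)\ge\sum_{j\in B}h_j^\perp(\bp)-O(r^2/n)\qquad\text{for all }p\in[1/2,1).
\]
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:high}]
Since $D_q(r)\ge0$, we may assume that $D(G)\ge0$. Take $B$ as in Lemma~\ref{lem:stab}, and let $H$ be the generator matrix of the dual code that is the identity on $B$. Let $\kappa\in(0,1/2]$ be rational.

Draw columns of $H$ at the points of a Poisson process of rate one, and let $\theta_j$ be the time at which column $j\in B$ is recovered. Put $s_0=-n\ln(1-\kappa)\ge\kappa n$. As in the proof of Lemma~\ref{lem:formulas}, we have $\E[\min\{\theta_j,s_0\}]=n\int_0^\kappa h_j^\perp(x)\,dx$. Integrating Lemma~\ref{lem:stab} over $[1-\kappa,1)$ and using~\eqref{eq:X} gives
\begin{equation}\label{eq:trunc}
\sum_{j\in B}\E[\min\{\theta_j,s_0\}]\le r^2-D(G)+O(\kappa r^2).
\end{equation}

To remove the truncation, we add an independent Poisson stream of rate $\kappa$ consisting of uniformly random vectors of $\F_q^r$. The time $\sigma$ at which this stream alone spans $\F_q^r$ is a sum of $r$ independent exponential variables, each of rate at least $\kappa/2$. Hence $\E[\sigma^2]\le8r^2/\kappa^2$, and
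\[
\E[(\sigma-s_0)_+]\le\frac{\E[\sigma^2]}{4s_0}\le\frac{2r^2}{\kappa^3n}.
\]
Because $\kappa$ is rational, the merged stream consists of uniform draws, at rate $1+\kappa$, from the columns of a finite matrix $H'$ with $r$ rows. It recovers the $j$-th unit vector no later than
\[
\min\{\theta_j,\sigma\}\le\min\{\theta_j,s_0\}+(\sigma-s_0)_+ .
\]
Summing over $j\in B$, and using Wald's identity and~\eqref{eq:trunc}, we obtain
\[
\frac{r^2-D_q(r)}{1+\kappa}\le\frac{r^2-D(H')}{1+\kappa}\le r^2-D(G)+O\Bigl(\kappa r^2+\frac{r^3}{\kappa^3n}\Bigr).
\]
The theorem follows on choosing $\kappa$ between $\frac14(r/n)^{1/4}$ and $\frac12(r/n)^{1/4}$.
\end{proof}

\section{Unbalanced Codes of Every Rate}\label{sec:constr}

We now return to the maximum expectation, for which all information strands must benefit at once. We start from codes defined by regular graphs and their duals, and reach the desired rate by appending random columns. For cycles, the graph code below is of the type used at rate $1/2$ in~\cite{cover,geometry}. The constant $\pi^2/12$ first appeared in~\cite{first}, for codes of vanishing rate.

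\begin{theorem}\label{thm:constr}
There is a function $\gamma:(0,1)\to(0,1)$ such that, for every $q$ and every $R\in(0,1)$,
\[
\limsup T_q(n,k)/k\le1-\gamma(R)\qquad\text{as }k\to\infty\text{ with }k/n\to R.
\]
It satisfies
\[
\inf_{0<R<1}\frac{\gamma(R)}{(1-R)^2}>0\qquad\text{and}\qquad\liminf_{R\to1}\frac{\gamma(R)}{(1-R)^2}\ge1-\frac{\pi^2}{12}.
\]
\end{theorem}

Combined with Corollary~\ref{cor:explicit}, this determines the order of the optimal improvement at all rates.

\begin{corollary}\label{cor:order}
There is an absolute constant $a>0$ such that, for every $q$ and every $R\in(0,1)$, as $k\to\infty$ with $k/n\to R$,
\[
a(1-R)^2-o(1)\ \le\ 1-\frac{T_q(n,k)}k\ \le\ 2(1-R)^2+o(1).
\]
\end{corollary}

\begin{proof}
The first inequality is Theorem~\ref{thm:constr}. For the second, use Corollary~\ref{cor:explicit}(i) when $k/n\ge2/3$. Otherwise use Corollary~\ref{cor:explicit}(ii) and $1-\pi/4<2/9$.
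\end{proof}

\subsection{Codes from regular graphs}
Let $\Gamma$ be a $d$-regular graph with $d\ge2$. Let $M_\Gamma$ be the matrix with a row for each vertex, a column $e_x$ for each vertex $x$, and a column $e_x-e_y$ for each edge $xy$. It is systematic of rate $2/(d+2)$. Its dual has rate $d/(d+2)$, with the edges as information positions.

For $p\in(0,1)$, let $m=m_d(p)$ be the solution in $[0,1]$ of
\begin{equation}\label{eq:m}
1-m=\bp\,(1-pm)^{d-1}.
\end{equation}
It is unique because $1-\bp(1-pm)^{d-1}$ is concave in $m$, positive at $m=0$, and smaller than $1$ at $m=1$. Moreover $p<m<1$.

\begin{lemma}\label{lem:graph}
Fix $d$ and $p\in(0,1)$. As the girth of $\Gamma$ tends to infinity, $h_j(p)$ tends to $(1-pm)^d$ for the vertex columns of $M_\Gamma$ and to $1-m^2$ for the edge columns, uniformly in $j$. The second limit exceeds the first by
\[
\delta_d(p)=\frac{(1-m)(m-p)}{1-p}>0 .
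\]
\end{lemma}

\begin{proof}
Call a vertex \emph{marked} if its column is sampled, and consider the graph of sampled edges. Over any field, $e_x$ is recovered if and only if the component of $x$ contains a marked vertex. Similarly, $e_x-e_y$ is recovered if and only if $x$ and $y$ lie in the same component or both components contain a marked vertex.

The marks are independent of the edges. So the probability that a component reaches distance $s$ from a given vertex, and has no marked vertex within that distance, is at most $\bp^{\,s}$. The limits can therefore be computed on the infinite $d$-regular tree. There, the probability that an endpoint of a deleted edge is connected to a marked vertex satisfies~\eqref{eq:m}, which gives both limits. The formula for the difference follows from $(1-pm)^d=(1-m)(1-pm)/\bp$.
\end{proof}

\subsection{Adjusting the rate}
Given $R$, we choose a \emph{base code} of rate $R_0>R$ as follows.
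\begin{itemize}
\item If $\frac2{d+3}\le R<\frac2{d+2}$ with $d\ge2$, we use $M_\Gamma$.
\item If $\frac{d-1}{d+1}\le R<\frac d{d+2}$ with $d\ge3$, we use the dual of $M_\Gamma$.
\end{itemize}
These intervals partition $(0,1)$. Let $\alpha(p)$ and $\beta(p)$ be the limits of $h_j(p)$ at the information positions and at the redundant positions of the base code. By Lemmas~\ref{lem:graph} and~\ref{lem:formulas}(iii), the difference $\beta(p)-\alpha(p)$ equals $\delta_d(p)$ in the first case and $\delta_d(\bp)$ in the second.

Put $r_0=1/R_0-1$ and $\rho=1/R-1/R_0>0$. Lemma~\ref{lem:formulas}(ii) gives $\int_0^1(\alpha+r_0\beta)\,dp=1$. Hence there is a unique $p^*\in(0,1)$ with
\begin{equation}\label{eq:pstar}
\int_0^{p^*}(\alpha+r_0\beta+\rho)\,dp=1,\qquad\text{or equivalently}\qquad\rho\,p^*=\int_{p^*}^1(\alpha+r_0\beta)\,dp .
\end{equation}
We define $\gamma(R)=r_0\int_0^{p^*}(\beta-\alpha)\,dp$. The following lemma is proved in Appendix~\ref{app:gamma}.

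\begin{lemma}\label{lem:gamma}
The lower limit of $\gamma(R)/(1-R)^2$ is at least $1-\pi^2/12$, both as $R\to0$ and as $R\to1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:constr}]
There are $d$-regular graphs of arbitrarily large girth~\cite{es}. Taking disjoint copies, and letting the girth grow slowly with $k$, we get base codes of dimension $k_1\ge k$ with $k_1=k+o(k)$. We append $\rho k+o(k)$ independent, uniformly random columns so that the length is $n$.

Fix $p_1\in(p^*,1)$ and sample each column with probability $p_1$. The rank of the sampled base columns has mean $k\int_0^{p_1}(\alpha+r_0\beta)\,dp+o(k)$, and its variance is at most $n$ by the Efron--Stein inequality. By~\eqref{eq:pstar}, with probability $1-o(1)$ the number of sampled new columns exceeds the missing rank by $\Omega(k)$. Now $s$ uniformly random vectors fail to span a space of dimension $s'$ with probability at most $q^{s'-s}$. We can therefore fix the new columns so that the sample has full rank with probability $1-o(1)$.

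For the resulting matrix and each information position $i$, we have $h_i(p)\le\alpha(p)+o(1)$ for $p<p_1$. For $p\ge p_1$ we have $h_i(p)\le h_i(p_1)=u_i(p_1)/(1-p_1)=o(1)$. Both estimates are uniform in $i$, so Lemma~\ref{lem:formulas}(i) gives $\E[\tau_i]\le n\bigl(\int_0^{p_1}\alpha\,dp+o(1)\bigr)$. Deleting $k_1-k$ rows does not increase the recovery times of the remaining strands. Letting $p_1\to p^*$ and using $1/R=1+r_0+\rho$ and~\eqref{eq:pstar}, we obtain
\[
\limsup\frac{T_q(n,k)}k\le\frac1R\int_0^{p^*}\alpha\,dp=1-\int_0^{p^*}\bigl(r_0(\beta-\alpha)+\rho(1-\alpha)\bigr)dp\le1-\gamma(R).
\]

On each of the intervals above, $p^*$ increases with $R$, so $\gamma$ is at least its positive value at the left endpoint. Together with Lemma~\ref{lem:gamma}, this gives the two stated properties of $\gamma$.
\end{proof}

\section{Discussion and Future Work}\label{sec:concl}

We have determined the order of the best possible improvement over uncoded storage at every rate. For the average expectation, we have also shown that the high-rate problem is asymptotically equivalent to the problem with unlimited redundancy. We have not determined the exact asymptotic value of $T_q(n,k)/k$ at any fixed rate in $(0,1)$. The main open questions are the following.
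\begin{itemize}
\item The function $L$ is not the exact answer. Near rate one it allows a saving of about $r^2/2$, whereas Theorem~\ref{thm:high} allows only $(1-\pi/4+o(1))r^2$. A bound that combines Lemma~\ref{lem:key} with duality for all matrices should narrow the gap between $0.895k$ and $0.9456k$ at rate $1/2$.
\item Theorem~\ref{thm:high} concerns $\tave$. For $\tmax$, our results place the coefficient of $(1-R)^2$, as $R\to1$, between $1-\pi^2/12\approx0.1775$ and $1-\pi/4\approx0.2146$. We do not know whether the maximum and the average have the same coefficient.
\item By Theorem~\ref{thm:high}, finding the asymptotics of $D_q(r)$ would also give the exact constant in Corollary~\ref{cor:numbers}.
\item The proof of Lemma~\ref{lem:key} uses that each read adds at most one dimension. It would be interesting to know whether Theorem~\ref{thm:lower} holds for array codes or for non-linear codes.
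\end{itemize}

\appendix

\section{Proof of Lemma~\ref{lem:stab}}\label{app:stab}

Put $\eta=r^2/n$ and $z_i=1-u_i$. We split the proof into four steps. The second step is in the spirit of the theorem of Friedgut, Kalai, and Naor~\cite{fkn}, but monotonicity allows a direct argument.

\medskip\noindent\emph{Step 1: The functions $z_i(p)$ are close to $p$.}
Since $D(G)\ge0$, \eqref{eq:X} gives $\int_0^1N(p)/p\,dp\le\int_0^1X(p)\,dp\le\eta$. The derivative $N'=\sum_j(1-h_j)$ is non-negative and non-decreasing. Hence $N(0.9)\le\eta/\ln(10/9)$ and $N'(0.8)\le10N(0.9)$, so that
\begin{equation}\label{eq:N}
N(p)+N'(p)=O(\eta)\qquad\text{for }p\le0.8 .
\end{equation}
We apply Lemma~\ref{lem:key} with $\ell_i=1$ if $z_i(p)>p$ and $\ell_i=0$ otherwise. This gives
\[
\frac p{\bp}\sum_i(z_i-p)_+\le F-pF'=pN'-N,\qquad\text{and so}\qquad\sum_i(z_i-p)_+\le N'.
\]
The definition of $X$ gives $\sum_i(p-z_i)=\bp\,(X-N')\le X$. Therefore $\sum_i|z_i-p|\le X+2N'$, and on the interval $J=[1/5,2/5]$ we have
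\begin{equation}\label{eq:close}
\int_J\sum_i|z_i(p)-p|\,dp=O(\eta).
\end{equation}

\medskip\noindent\emph{Step 2: Most information strands depend on a single column.}
Say that $j$ is \emph{pivotal} for $i$ in $S$ if $e_i\in V(S\cup\{j\})$ and $e_i\notin V(S\setminus\{j\})$. This event does not depend on whether $j\in S$. Let $I_{ij}(p)$ be its probability for $S=S_p$, so that $z_i'=\sum_jI_{ij}$.

Let $\hat f(A)$, for $A\subseteq[n]$, be the $p$-biased Fourier coefficients of the increasing indicator function of the event $e_i\in V(S)$. We use the standard identities~\cite[Section~8.4]{od}
\[
z_i(1-z_i)=\sum_{A\ne\emptyset}\hat f(A)^2,\qquad p\bp\,z_i'=\sum_A|A|\,\hat f(A)^2,\qquad\hat f(\{j\})^2=p\bp\,I_{ij}^2 .
\]
Put $v_i=z_i(1-z_i)/(p\bp)$ and $d_i=z_i'-v_i$. The identities show that $d_i\ge0$ and that
\[
\sum_jI_{ij}^2\ge2v_i-z_i'=z_i'-2d_i .
\]
With $I_i=\max_jI_{ij}$ we have $\sum_jI_{ij}^2\le I_iz_i'$. Thus $(1-I_i)v_i\le(1-I_i)z_i'\le2d_i$, and consequently
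\begin{equation}\label{eq:infl}
1-I_i\le2d_i+|v_i-1|.
\end{equation}

On $J$ we have $|v_i-1|\le\frac{25}4|z_i-p|$. Let $\omega(p)=(p-\frac15)(\frac25-p)$. Integration by parts and~\eqref{eq:close} give
\[
\int_J\omega\sum_id_i\,dp=-\int_J\omega'\sum_i(z_i-p)\,dp+\int_J\omega\sum_i(1-v_i)\,dp=O(\eta).
\]
By~\eqref{eq:infl}, there are therefore a point $p_0\in J$ and a map $i\mapsto j(i)$ such that the numbers $\xi_i=1-I_{i,j(i)}(p_0)$ satisfy
\begin{equation}\label{eq:xi}
\sum_{i=1}^k\xi_i=O(\eta).
\end{equation}

\medskip\noindent\emph{Step 3: The columns in $A=\{j(i):i\in[k]\}$ have almost full rank.}
Let $S$ and $S'$ be disjoint random sets, each distributed as $S_{p_0}$, whose union is distributed as $S_{2p_0}$. Let $W_0$ be the span of all columns $g_j$ with $g_j\in V((S\cup S')\setminus\{j\})$, and put
\[
W=V(S)\cap\bigl(V(S')+W_0\bigr).
\]
The expected number of columns defining $W_0$ is $N'(2p_0)$. Also $\dim(V(S)\cap V(S'))\le|S\cup S'|-\dim V(S\cup S')$. Hence $\E[\dim W]\le N(2p_0)+N'(2p_0)$, which is $O(\eta)$ by~\eqref{eq:N}.

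Suppose that $j=j(i)$ is pivotal for $i$ in both $S$ and $S'$. Then
\[
e_i=c\,g_j+w=c'g_j+w'\qquad\text{with }w\in V(S\setminus\{j\}),\ w'\in V(S'\setminus\{j\}).
\]
Either $c=c'$ or $g_j\in W_0$, and in both cases $w=w'+(c'-c)g_j\in W$. Thus $e_i\in V(A)+W$. The expected number of indices $i$ for which the supposition fails is at most $2\sum_i\xi_i$. Since the $e_i$ are independent, \eqref{eq:xi} gives $\dim V(A)\ge k-O(\eta)$.

\medskip\noindent\emph{Step 4: Comparison with an information set.}
Choose $A_0\subseteq A$ indexing a basis of $V(A)$, and extend it to an information set $A_1$ of the code. Then $|A_1\setminus A_0|=O(\eta)$, and $B=[n]\setminus A_1$ is an information set of the dual code. For each $j\in A_0$ choose an index $i$ with $j(i)=j$. These indices are distinct.

Let $p\ge1/2$, and couple the samples so that $S_{p_0}\subseteq S_p$. Consider the event that $j$ is pivotal for $i$ in $S_{p_0}$ and that $g_j\notin V(S_p\setminus\{j\})$. It has probability at least $h_j(p)-\xi_i$, and it is independent of the event $j\notin S_p$. When both events occur, $e_i=c\,g_j+w$ with $c\ne0$, $w\in V(S_p)$ and $g_j\notin V(S_p)$, so $e_i\notin V(S_p)$. Therefore $u_i(p)/\bp\ge h_j(p)-\xi_i$.

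Summing over $j\in A_0$, and using $h_j\le1$ on $A_1\setminus A_0$, we get $\sum_iu_i(p)/\bp\ge\sum_{j\in A_1}h_j(p)-O(\eta)$. By Lemma~\ref{lem:formulas}(ii) and (iii),
\[
X(p)\ge r-\sum_{j\in B}h_j(p)-O(\eta)=\sum_{j\in B}h_j^\perp(\bp)-O(\eta).\tag*{\qed}
\]

\section{Proof of Lemma~\ref{lem:gamma}}\label{app:gamma}

In both limits we have $d\to\infty$. For fixed $s>0$, the number $m_d(s/d)$ converges to the largest solution $\mu(s)\in[0,1)$ of $1-\mu=e^{-s\mu}$. Indeed, every limit point solves this equation by~\eqref{eq:m}. Moreover, $m_d(s/d)$ is at least the survival probability of a branching process with offspring distribution $\mathrm{Bin}(d-1,s/d)$, and this probability tends to $\mu(s)$. We have $\mu(s)=0$ for $s\le1$, and $s=-\ln(1-\mu)/\mu$ for $s>1$. Hence $\delta_d(s/d)\to\mu(1-\mu)$, and integration by parts gives
\begin{equation}\label{eq:pi}
\int_1^\infty\mu(1-\mu)\,ds=\int_0^1(2\mu-1)\,\frac{-\ln(1-\mu)}{\mu}\,d\mu=2-\frac{\pi^2}6 .
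\end{equation}

Suppose first that $R\to0$. Then $r_0=d/2$, $\rho\le1/2$, and $\beta=1-m^2\ge1-m\ge\bp^{\,d}$. By~\eqref{eq:pstar},
\[
p^*\ge\frac d{d+1}(1-p^*)^{d+1},
\]
which forces $dp^*\to\infty$. Fatou's lemma and~\eqref{eq:pi} now give $\gamma(R)=\frac d2\int_0^{p^*}\delta_d\,dp\ge1-\pi^2/12-o(1)$.

Suppose next that $R\to1$. Then $r_0=2/d$, $\rho\le2/(d(d-1))$, and $\alpha(p)=m_d(\bp)^2$. Put $x^*=1-p^*$. By~\eqref{eq:pstar},
\[
\int_0^{dx^*}m_d(s/d)^2\,ds\le d\rho\to0 .
\]
Since $\mu(s)>0$ for $s>1$, this implies $\limsup dx^*\le1$. Fatou's lemma and~\eqref{eq:pi} then give
\[
\gamma(R)=\frac2d\int_{x^*}^1\delta_d(x)\,dx\ge\frac4{d^2}\Bigl(1-\frac{\pi^2}{12}-o(1)\Bigr).
\]
As $1-R\sim2/d$, the lemma follows.\qed

\end{document}
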